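\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the lower bound for critical AMO]{A short proof of the
almost sure lower bound for the Hausdorff dimension of the critical AMO spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B36; Secondary 28A78, 42C05}
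\keywords{Critical almost Mathieu operator, Hausdorff dimension, orthogonal
polynomials, positive commutator}

\begin{document}
\begin{abstract}
Qu and Wang proved that, for almost every frequency, the spectrum of the critical
almost Mathieu operator has Hausdorff dimension at least an absolute constant
$d>0$. We give a short proof. It yields $d=1/200$, and it gives positive
dimension whenever the continued fraction denominators of the frequency grow at
most exponentially.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The context}
The \emph{almost Mathieu operator} (AMO) with coupling $\lambda>0$, frequency
$\alpha\in(0,1)\setminus\Q$ and phase $\theta\in\T=\R/\Z$ acts on $\ell^2(\Z)$ by
\[
 (H_{\lambda,\alpha,\theta}y)_j
 =y_{j+1}+y_{j-1}+2\lambda\cos\bigl(2\pi(j\alpha+\theta)\bigr)y_j .
\]
Its spectrum is the same for all phases. We consider only the \emph{critical}
coupling $\lambda=1$, which is Harper's model of a lattice electron in a magnetic
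field, and we call the spectrum $\Sigma_\alpha$. Let $p_k/q_k$ be the convergents
of $\alpha$, starting from $p_0/q_0=0/1$.

By the work of Last \cite{Last} and of Avila and Krikorian \cite{AK},
$\Sigma_\alpha$ always has Lebesgue measure zero, so one asks for its dimension.
Upper bounds came first. Last \cite{Last} obtained $\dim_H\Sigma_\alpha\le1/2$ for
certain well approximable frequencies. Becker, Jitomirskaya and Krasovsky
\cite{BJK} proved this for every irrational $\alpha$, by passing to a singular
Jacobi matrix through the chiral gauge; see also \cite{BJK2}. Last and Shamis
\cite{LS} found frequencies for which the dimension is zero, and Avila, Last,
Shamis and Zhou \cite{ALSZ} showed that this happens whenever
$\limsup_k q_k^{-1}\log q_{k+1}>0$.

In the other direction, Helffer, Liu, Qu and Zhou \cite{HLQZ} obtained positive
dimension on a dense set of frequencies of Lebesgue measure zero. Qu and Wang
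\cite{QW} recently proved that $\dim_H\Sigma_\alpha\ge d$ for almost every
$\alpha$, with an absolute constant $d>0$. Our purpose is to give a simpler proof
of their theorem.

\subsection{Main result}
Throughout the paper,
\[
 c:=0.006,\qquad L(\alpha):=\limsup_{k\to\infty}\frac{\log q_k}{k}.
\]

\begin{theorem}\label{thm:main}
If $\alpha\in(0,1)\setminus\Q$ and $L(\alpha)<\infty$, then
\[
 \dim_H\Sigma_\alpha\ge\frac{c}{c+L(\alpha)} .
\]
In particular, $\dim_H\Sigma_\alpha\ge1/200$ for Lebesgue almost every $\alpha$.
\end{theorem}

\begin{remark}
(i) The second assertion is \cite[Theorem~1.1]{QW} with an explicit constant,
which we have not tried to optimize.

(ii) The argument of \cite{QW} needs a positive proportion of the partial
quotients to be at least $2048$. Theorem~\ref{thm:main} has no such requirement
and covers all frequencies of bounded type. For $\alpha=(\sqrt5-1)/2$ it gives
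$\dim_H\Sigma_\alpha>0.012$.
\end{remark}

We keep the plan of Qu and Wang. One takes the spectral measure $\mu$ of the
half-line chiral Jacobi matrix $J$, proves that the sums $\sum_{j<N}u_j(E)^2$ of
its orthonormal polynomials grow uniformly in $E$, and deduces that $\mu$ is
H\"older continuous. The growth comes from comparing $u$ with a second solution
$v$ on a window around a small coefficient of $J$. The trigonometric formula in
Lemma~\ref{lem:entries}, the symplectic form in Lemma~\ref{lem:window} and the use
of the Montgomery--Vaughan inequality also originate in \cite{QW}. No result of
that paper is assumed here.

The simplification comes from basing everything on one antisymmetric matrix,
\[
 K=\int(vu^T-uv^T)\dd\mu .
\]
First, $JK-KJ$ is positive and of rank one. In a few lines this bounds $v$, up to
a harmless multiple of $u$, in terms of $K$ and $u$ (Lemma~\ref{lem:virial}). The
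corresponding step in \cite[Section~7]{QW} estimates the triangular part of $K$.
That takes a rational approximation and the truncation theorem of Bonami and Bruna
\cite{BB}, which rests on the boundedness of the bilinear Hilbert transform.
Second, orthonormality alone shows that the matrix governing a window is a
principal block of the same $K$ (Lemma~\ref{lem:window}). Hence we need not compute
the connection coefficients between different phases, or the sums of their
products, as is done in \cite[Sections~6 and~8]{QW}. Finally, these two lemmas give
a fixed gain from $q_k$ to $q_{k+4}$ for every $k$ and every $\alpha$. This
replaces the selection of scales and the summation over them in
\cite[Sections~4 and~5]{QW}.

We fix $\alpha\in(0,1)\setminus\Q$ and write $\Z^+=\{0,1,\dots\}$ and
$\|x\|_\T=\operatorname{dist}(x,\Z)$. Sequences are column vectors and $\delta_j$
are the coordinate vectors. For a finite set $I\subset\Z^+$, the restrictions of a
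sequence $y$ to $I$ and of a matrix $M$ to $I\times I$ are $y_I$ and $M_I$. When
$I=\{0,\dots,N-1\}$ we write $y^{[N]}$ and $M^{[N]}$. Norms are Euclidean norms and
the associated operator norms. With $\varepsilon_k:=|q_k\alpha-p_k|$, the following
standard facts \cite{Kh} hold for $k\ge1$:
\begin{gather}
 q_{k+1}\ge q_k+q_{k-1},\qquad
 \varepsilon_{k-1}\ge\varepsilon_k+\varepsilon_{k+1},\qquad
 \varepsilon_{k-1}\ge\frac1{2q_k},\label{eq:cf}\\
 \|\ell\alpha\|_\T\ge\varepsilon_{k-1}\qquad(\ell\in\Z,\ 0<|\ell|<q_k).
 \label{eq:sep}
\end{gather}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The Jacobi operator \texorpdfstring{$J$}{J} and its spectral measure}
Put $b_j:=2\sin(\pi j\alpha)$, so that $b_0=0$ and $b_j\ne0$ for $j\neq0$. Let $J$
act on $\ell^2(\Z^+)$ by
\[
 (Jy)_j:=b_jy_{j-1}+b_{j+1}y_{j+1},
\]
the first term being absent for $j=0$. Let $\mu$ be the spectral measure of $J$ at
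$\delta_0$. It is a probability measure. The next lemma is the chiral gauge of
\cite{BJK}; the unitaries in the proof are written as in \cite[Section~2.1]{LY}.

\begin{lemma}\label{lem:support}
$\supp\mu\subset\Sigma_\alpha$.
\end{lemma}

\begin{proof}
The irrational rotation algebra is simple \cite[Theorem~VI.1.4]{Da}. Consequently
the spectrum of $U+V+U^*+V^*$ is the same for all pairs of unitaries with
$UV=e^{2\pi\ii\alpha}VU$. On $\ell^2(\Z)$, the pair
$U\delta_j=e^{2\pi\ii(j\alpha+\theta)}\delta_j$, $V\delta_j=\delta_{j+1}$ shows that
this spectrum is $\Sigma_\alpha$. Another such pair is
\[
 U\delta_j=-\ii e^{\pi\ii(j+1)\alpha}\delta_{j+1},\qquad
 V\delta_j=\ii e^{-\pi\ii(j+1)\alpha}\delta_{j+1}.
\]
Here $(U+V)\delta_j=b_{j+1}\delta_{j+1}$. As $b_0=0$, the operator $J$ is a direct
summand of $U+V+U^*+V^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The theorem follows from the next estimate, to which Section~\ref{sec:mass} is
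devoted.

\begin{lemma}\label{lem:mass}
For every $k\ge1$ and every compact interval $A\subset\R$,
\[
 \mu(A)\le12\bigl(q_k|A|+e^{-ck}\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $L>L(\alpha)$. Given a compact interval $A$ of small positive length, choose
$k$ with $e^{-(c+L)(k+1)}<|A|\le e^{-(c+L)k}$. Then $k$ is large, so
$q_k\le e^{Lk}$, and Lemma~\ref{lem:mass} gives
\[
 \mu(A)\le24e^{-ck}\le24e^{c}|A|^{c/(c+L)}.
\]
Since $\mu(\Sigma_\alpha)=1$, every cover of $\Sigma_\alpha$ by short intervals
$A_i$ satisfies $\sum_i|A_i|^{c/(c+L)}\ge(24e^c)^{-1}$. Thus
$\dim_H\Sigma_\alpha\ge c/(c+L)$, and we let $L\downarrow L(\alpha)$.

By L\'evy's theorem \cite[Corollary~3.8]{EW}, $L(\alpha)=\pi^2/(12\log2)<1.19$ for
almost every $\alpha$. Finally, $0.006/1.196>1/200$.
\end{proof}

\section{Proof of Lemma~\ref{lem:mass}}\label{sec:mass}

\subsection{Two formal solutions and the matrix \texorpdfstring{$K$}{K}}
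Being tridiagonal, $J$ can be applied to any sequence and multiplied by any
infinite matrix. All matrix products below involve only finite sums. For $x\in\R$,
let $u=u(x)$ and $v=v(x)$ be the real sequences determined by
\[
 (J-x)u=0,\quad u_0=1;\qquad\qquad (J-x)v=\delta_0,\quad v_0=0 .
\]
Both satisfy
\begin{equation}\label{eq:rec}
 b_jy_{j-1}+b_{j+1}y_{j+1}=xy_j\qquad(j\ge1).
\end{equation}
Their entries are polynomials in $x$, and $\deg u_j=j$. By induction
$u_j(J)\delta_0=\delta_j$, so the $u_j$ are orthonormal in $L^2(\mu)$. Define the
antisymmetric matrices
\[
 g(x):=v(x)u(x)^T-u(x)v(x)^T,\qquad K:=\int g(x)\dd\mu(x),
\]
where the integral is taken entry by entry. Let $G(x)$ be the lower triangular part
of $g(x)$, that is, $G_{ij}=g_{ij}$ for $i>j$ and $G_{ij}=0$ otherwise.

\begin{lemma}\label{lem:basic}
For all $x,E\in\R$ and $j\ge1$,
\begin{gather}
 b_j(v_ju_{j-1}-u_jv_{j-1})=1,\label{eq:wronskian}\\
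 u(x)-u(E)=(x-E)\,G(E)u(x),\label{eq:variation}\\
 JK-KJ=2\delta_0\delta_0^T.\label{eq:commutator}
\end{gather}
\end{lemma}

\begin{proof}
The Wronskian in \eqref{eq:wronskian} does not depend on $j$, by \eqref{eq:rec},
and equals $1$ for $j=1$.

For $j\ge0$, the $j$th column of $g(E)$ satisfies \eqref{eq:rec} at the energy $E$,
with $g_{jj}=0$ and $b_{j+1}g_{j+1,j}=1$. Hence $(J-E)G(E)=\Id$. It follows that
$J-E$ annihilates $u(x)-(x-E)G(E)u(x)$. This sequence starts with $1$, so it is
$u(E)$, which proves \eqref{eq:variation}.

Lastly, $Jg=xg+\delta_0u^T$ and $gJ=xg-u\delta_0^T$. Subtracting and integrating
gives \eqref{eq:commutator}, because $\int u\dd\mu=\delta_0$.
\end{proof}

\subsection{Three estimates}
The first estimate is a positive commutator argument in the spirit of Putnam
\cite{Pu} and Kato \cite{Ka}.

\begin{lemma}\label{lem:virial}
Let $E\in\R$ and $N\ge1$, and evaluate $u,v,G$ at $E$. Put
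$f:=v^{[N]}-\tau u^{[N]}$, where $\tau\in\R$ is chosen so that $f\perp u^{[N]}$. Then
\[
 \|G^{[N]}\|\le\|u^{[N]}\|\,\|f\|\qquad\text{and}\qquad
 \|f\|\le\|K^{[N]}\|\,\|u^{[N]}\| .
\]
\end{lemma}

\begin{proof}
Replacing $v$ by $v-\tau u$ does not change $g$. Lagrange's identity therefore gives
\[
 \|G^{[N]}\|^2\le\sum_{0\le j<i<N}(f_iu_j-u_if_j)^2=\|u^{[N]}\|^2\|f\|^2 .
\]
Put $h:=(G^{[N]})^Tf$, and extend $f$ and $h$ by zero to $\Z^+$. Then
$\|h\|\le\|u^{[N]}\|\|f\|^2$. Since $G_{i0}=v_i$, we also have $h_0=f^Tv=\|f\|^2$.
By \eqref{eq:variation} and $f^Tu(E)=0$, for every $x$,
\[
 \bigl((J-E)h\bigr)^Tu(x)=(x-E)h^Tu(x)=(x-E)f^TG(E)u(x)=f^Tu(x).
\]
The polynomials $u_j$ are linearly independent, so $(J-E)h=f$. Now
\eqref{eq:commutator} and $K^T=-K$ give
\[
 2h_0^2=h^T\bigl((J-E)K-K(J-E)\bigr)h=2f^TKh .
\]
Thus $\|f\|^4\le\|K^{[N]}\|\|f\|\|h\|\le\|K^{[N]}\|\|u^{[N]}\|\|f\|^3$.
\end{proof}

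The other two estimates use the particular form of the $b_j$. For $k\ge1$ define
the window
\[
 I_k:=\{q_{k+3}-q_k,\dots,q_{k+3}+q_k-1\}.
\]

\begin{lemma}\label{lem:norms}
For every $k\ge1$:
\begin{enumerate}
\item $\|K^{[q_k]}\|\le1/(2\varepsilon_{k-1})$;
\item $K_{I_k}$ is invertible, and $\|(K_{I_k})^{-1}\|\le4\pi\varepsilon_{k+3}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:growth}
For every $k\ge1$ and $E\in\R$, we have $\|u^{[q_k]}(E)\|^2\ge e^{c(k-4)}$.
\end{lemma}

Section~\ref{sec:growth} derives Lemma~\ref{lem:growth} from
Lemmas~\ref{lem:virial} and~\ref{lem:norms}. Section~\ref{sec:norms} establishes
Lemma~\ref{lem:norms}.

\subsection{Proof of Lemma~\ref{lem:mass}}
We combine two standard devices: variation of constants, as in subordinacy theory
\cite{JL}, and testing $\mu$ against its Christoffel--Darboux kernel \cite{Si}.

\begin{proof}
Write $P(x):=u^{[q_k]}(x)$. For $E\in\R$, let $B_E$ be the open interval with centre
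$E$ and radius $(3q_k\|P(E)\|^2)^{-1}$. Lemma~\ref{lem:norms}(1) and \eqref{eq:cf}
give $\|K^{[q_k]}\|\le q_k$, so $\|G^{[q_k]}(E)\|\le q_k\|P(E)\|^2$ by
Lemma~\ref{lem:virial}. For $x\in B_E$, \eqref{eq:variation} now gives
$\|P(x)-P(E)\|\le\frac13\|P(x)\|$. Hence $\|P(x)-P(E)\|\le\frac12\|P(E)\|$, and so
$P(E)^TP(x)\ge\frac12\|P(E)\|^2$. By orthonormality,
\[
 \|P(E)\|^2=\int\bigl(P(E)^TP(x)\bigr)^2\dd\mu(x)\ge\tfrac14\|P(E)\|^4\mu(B_E).
\]
Therefore $\mu(B_E)\le4\|P(E)\|^{-2}=6q_k|B_E|$.

Take a minimal finite cover of $A$ by intervals $B_E$ with $E\in A$. By minimality,
no point of $\R$ lies in three of them. By Lemma~\ref{lem:growth}, their radii are
at most $R:=e^{-c(k-4)}/(3q_k)$. Their total length is thus at most $2(|A|+2R)$, and
\[
 \mu(A)\le12q_k(|A|+2R)=12q_k|A|+8e^{4c}e^{-ck}\le12\bigl(q_k|A|+e^{-ck}\bigr).
 \qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:growth}}\label{sec:growth}

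\subsection{An identity on windows}
The following identity recovers $\|u^{[n]}\|$ from the values of $u$ and $v$ on a
distant window of length $2n$. It should be compared with
\cite[Corollary~6.2]{QW}.

\begin{lemma}\label{lem:window}
Let $1\le n\le m$ and $I=\{m-n,\dots,m+n-1\}$. If $K_I$ is invertible, then for
every $x\in\R$,
\[
 \|u^{[n]}(x)\|^2=u_I(x)^T(K_I)^{-1}v_I(x).
\]
\end{lemma}

\begin{proof}
Write $P=P(x):=u^{[n]}(x)$. Let $\phi$ and $\psi$ be the solutions of \eqref{eq:rec}
with $(\phi_{m-1},\phi_m)=(1,0)$ and $(\psi_{m-1},\psi_m)=(0,1)$. Every site of $I$
is reached from $\{m-1,m\}$ in at most $n-1$ steps of the recurrence. So the entries
of $\phi_I$ and $\psi_I$ are polynomials in $x$ of degree less than $n$. Hence
$\phi_I=\Phi P$ and $\psi_I=\Psi P$ for some $2n\times n$ matrices $\Phi,\Psi$
independent of $x$. Let $\Omega$ be the square matrix $(\Phi\ \ \Psi)$. Every
solution $y$ of \eqref{eq:rec} satisfies
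\begin{equation}\label{eq:expand}
 y_I=y_{m-1}\Phi P+y_m\Psi P=\Omega\begin{pmatrix}y_{m-1}P\\ y_mP\end{pmatrix}.
\end{equation}
Applying this to $u$ and $v$ and using \eqref{eq:wronskian}, we find
$b_mg_I=\Psi PP^T\Phi^T-\Phi PP^T\Psi^T$. Since $\int PP^T\dd\mu=\Id$, integration
gives
\[
 b_mK_I=\Psi\Phi^T-\Phi\Psi^T
 =\Omega\begin{pmatrix}0&-\Id\\ \Id&0\end{pmatrix}\Omega^T .
\]
Thus $\Omega$ is invertible, and
\[
 \Omega^T(K_I)^{-1}\Omega=b_m\begin{pmatrix}0&\Id\\-\Id&0\end{pmatrix}.
\]
By \eqref{eq:expand} and \eqref{eq:wronskian} once more,
$u_I^T(K_I)^{-1}v_I=b_m(u_{m-1}v_m-u_mv_{m-1})\|P\|^2=\|P\|^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:growth}}
\begin{proof}
Evaluate $u$ and $v$ at $E$, and put $X_k:=\|u^{[q_k]}\|^2\ge1$. It suffices to show
that $X_{k+4}\ge e^{4c}X_k$ for all $k\ge1$.

Let $I:=I_k$ and $N:=q_{k+4}$. By \eqref{eq:cf}, $I\subset\{q_k,\dots,N-1\}$, so
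$\|u_I\|^2\le X_{k+4}-X_k$. Let $f$ be as in Lemma~\ref{lem:virial}. Since
$(K_I)^{-1}$ is antisymmetric, $u_I^T(K_I)^{-1}u_I=0$, and we may replace $v_I$ by
$f_I$ in Lemma~\ref{lem:window}. Lemmas~\ref{lem:virial} and~\ref{lem:norms} then
give
\[
 X_k=u_I^T(K_I)^{-1}f_I
 \le\|(K_I)^{-1}\|\,\|K^{[N]}\|\,\|u_I\|\,\|u^{[N]}\|
 \le2\pi\sqrt{(X_{k+4}-X_k)X_{k+4}} .
\]
So the ratio $\rho:=X_{k+4}/X_k\ge1$ satisfies $\rho(\rho-1)\ge1/(4\pi^2)>0.025$.
This forces $\rho>1.0243>e^{0.024}=e^{4c}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:norms}}\label{sec:norms}

\subsection{The formula for \texorpdfstring{$K$}{K}}
We shall use the elementary identities
\begin{equation}\label{eq:trig}
 b_{m+\ell}+b_{m-\ell}=2b_m\cos(\pi\ell\alpha),\qquad
 b_{m+\ell}\,b_{m-\ell}=b_m^2-b_\ell^2 .
\end{equation}
The next lemma is equivalent to the formula in \cite[Lemma~3.1(2)]{QW}, where the
lower triangular part of $K$ is called $H$.

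\begin{lemma}\label{lem:entries}
If $i-j$ is even, then $K_{ij}=0$. If $i-j$ is odd, then
\[
 K_{ij}=\frac{(-1)^{(i-j-1)/2}}{b_{(i+j+1)/2}} .
\]
\end{lemma}

\begin{proof}
Let $K'$ be the antisymmetric matrix with the stated entries. The $(i,j)$ entry of
$JK'-K'J$ vanishes when $i-j$ is odd, and it equals $2$ when $i=j=0$. In the
remaining cases $i=m+\ell$ and $j=m-\ell$ with $m\ge1$, and the entry is
\[
 b_iK'_{i-1,j}+b_{i+1}K'_{i+1,j}-b_jK'_{i,j-1}-b_{j+1}K'_{i,j+1}
 =(-1)^\ell\Bigl(\frac{b_{i+1}+b_{j+1}}{b_{m+1}}-\frac{b_i+b_j}{b_m}\Bigr)=0
\]
by \eqref{eq:trig}. (A term with index $-1$ carries the factor $b_0=0$.) So $K'$
satisfies \eqref{eq:commutator}, and $D:=K-K'$ commutes with $J$. Consequently
\[
 D_{ij}=\delta_0^Tu_i(J)\,D\,u_j(J)\delta_0=\delta_0^TD\,u_i(J)u_j(J)\delta_0
\]
is symmetric in $i$ and $j$. But $D$ is antisymmetric, so $D=0$.
\end{proof}

\subsection{The norm of \texorpdfstring{$K^{[q_k]}$}{the initial block}}
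We quote a classical form of Hilbert's inequality.

\begin{proposition}[{Montgomery--Vaughan \cite[Theorem~1]{MV}}]\label{prop:MV}
Let $x_1,\dots,x_N\in\R$ and $\varepsilon>0$, with $\|x_s-x_t\|_\T\ge\varepsilon$
whenever $s\ne t$. Put $Z_{st}:=1/\sin\pi(x_s-x_t)$ for $s\ne t$, and $Z_{ss}:=0$.
Then $|\xi^*Z\xi|\le\varepsilon^{-1}\|\xi\|^2$ for all $\xi\in\C^N$.
\end{proposition}

As $\ii Z$ is Hermitian, this says that $\|Z\|\le1/\varepsilon$.

\begin{proof}[Proof of Lemma~\ref{lem:norms}(1)]
Let $N:=q_k$. We may assume $N\ge2$, since $K^{[1]}=0$. The matrix $K^{[N]}$ is
antisymmetric and couples only indices of opposite parity. So its norm is that of
the block
\[
 K_{2s+1,2t}=\frac{(-1)^s(-1)^t}{2\sin\pi\bigl((s+1)\alpha-(-t\alpha)\bigr)},
 \qquad0\le s<\lfloor N/2\rfloor,\quad0\le t<\lceil N/2\rceil .
\]
Up to the signs of rows and columns, this is a submatrix of $\frac12Z$ for the $N$
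points $\ell\alpha$ with $-\lceil N/2\rceil<\ell\le\lfloor N/2\rfloor$. By
\eqref{eq:sep}, Proposition~\ref{prop:MV} applies with
$\varepsilon=\varepsilon_{k-1}$.
\end{proof}

\subsection{The inverse of \texorpdfstring{$K_{I_k}$}{the window block}}
\begin{proof}[Proof of Lemma~\ref{lem:norms}(2)]
Let $n:=q_k$, $m:=q_{k+3}$ and $\varepsilon:=\varepsilon_{k-1}$. Iterating
\eqref{eq:cf} gives
$\varepsilon\ge3\varepsilon_{k+2}+2\varepsilon_{k+3}\ge5\varepsilon_{k+3}$. Hence
\begin{equation}\label{eq:bm}
 |b_m|\le2\pi\varepsilon_{k+3},\qquad
 b_m^2\le\tfrac{4\pi^2}{25}\varepsilon^2\le\tfrac85\varepsilon^2 .
\end{equation}
The two parity classes of $I_k$ consist of the sites $i_s=m+n-1-2s$ and
$j_t=m-n+2t$, where $0\le s,t<n$. By Lemma~\ref{lem:entries},
$K_{i_s,j_t}=(-1)^{n-1-s-t}/b_{m+t-s}$. Conjugation by a signed permutation
therefore turns $K_{I_k}$ into
\[
 \frac1{b_m}\begin{pmatrix}0&M\\-M^T&0\end{pmatrix},\qquad
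 M_{st}:=\frac{b_m}{b_{m+t-s}} .
\]
By \eqref{eq:bm}, it is enough to prove that $\|M\xi\|\ge\frac12\|\xi\|$ for all
$\xi\in\R^n$.

We show that $S:=\frac12(M+M^T)$ is diagonally dominant. Its diagonal entries equal
$1$. For $\ell=t-s\ne0$, \eqref{eq:trig} gives
\[
 S_{st}=\frac{b_m^2\cos(\pi\ell\alpha)}{b_m^2-b_\ell^2}.
\]
Fix $s$. By \eqref{eq:sep}, the representatives in $(-\frac12,\frac12)$ of the
numbers $(t-s)\alpha$ modulo $1$, for $0\le t<n$, are $\varepsilon$-separated, and
one of them is $0$. If $\ell\alpha$ gives the $r$th point to the right or to the left
of $0$, then $|b_\ell|\ge4\|\ell\alpha\|_\T\ge4r\varepsilon$. By \eqref{eq:bm} this
implies $b_\ell^2\ge10r^2b_m^2$. Therefore
\[
 \sum_{t\ne s}|S_{st}|\le2\sum_{r\ge1}\frac1{10r^2-1}
 \le\frac29\cdot\frac{\pi^2}6<\frac12 .
\]
By Gershgorin's theorem, all eigenvalues of the symmetric matrix $S$ are at least
$\frac12$. Hence
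$\|M\xi\|\|\xi\|\ge\xi^TM\xi=\xi^TS\xi\ge\frac12\|\xi\|^2$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} A.~Avila and R.~Krikorian, \emph{Reducibility or nonuniform
hyperbolicity for quasiperiodic Schr\"odinger cocycles}, Ann. of Math. (2)
\textbf{164} (2006), 911--940.

\bibitem{ALSZ} A.~Avila, Y.~Last, M.~Shamis and Q.~Zhou, \emph{On the abominable
properties of the almost Mathieu operator with well-approximated frequencies}, Duke
Math. J. \textbf{173} (2024), 603--672.

\bibitem{BJK} S.~Becker, S.~Jitomirskaya and I.~Krasovsky, \emph{Critical almost
Mathieu operator: hidden singularity, gap continuity, and the Hausdorff dimension of
the spectrum}, preprint; first version by the last two authors, arXiv:1909.04429.

\bibitem{BJK2} S.~Becker, S.~Jitomirskaya and I.~Krasovsky, \emph{Hidden singularity
and fractal dimensions for extended Harper operators}, arXiv:2610.35822.

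\bibitem{BB} A.~Bonami and J.~Bruna, \emph{On truncations of Hankel and Toeplitz
operators}, Publ. Mat. \textbf{43} (1999), 235--250.

\bibitem{Da} K.~R.~Davidson, \emph{$C^*$-algebras by example}, Fields Institute
Monographs 6, Amer. Math. Soc., 1996.

\bibitem{EW} M.~Einsiedler and T.~Ward, \emph{Ergodic theory with a view towards
number theory}, Graduate Texts in Mathematics 259, Springer, 2011.

\bibitem{HLQZ} B.~Helffer, Q.~Liu, Y.~Qu and Q.~Zhou, \emph{Positive Hausdorff
dimensional spectrum for the critical almost Mathieu operator}, Comm. Math. Phys.
\textbf{368} (2019), 369--382.

\bibitem{JL} S.~Jitomirskaya and Y.~Last, \emph{Power-law subordinacy and singular
spectra. I. Half-line operators}, Acta Math. \textbf{183} (1999), 171--189.

\bibitem{Ka} T.~Kato, \emph{Smooth operators and commutators}, Studia Math.
\textbf{31} (1968), 535--546.

\bibitem{Kh} A.~Ya.~Khinchin, \emph{Continued fractions}, University of Chicago
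Press, 1964.

\bibitem{Last} Y.~Last, \emph{Zero measure spectrum for the almost Mathieu
operator}, Comm. Math. Phys. \textbf{164} (1994), 421--432.

\bibitem{LS} Y.~Last and M.~Shamis, \emph{Zero Hausdorff dimension spectrum for the
almost Mathieu operator}, Comm. Math. Phys. \textbf{348} (2016), 729--750.

\bibitem{LY} J.~Li and J.~You, \emph{The diffusion exponent of the critical almost
Mathieu operator}, arXiv:2612.27780.

\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan, \emph{Hilbert's inequality},
J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{Pu} C.~R.~Putnam, \emph{Commutation properties of Hilbert space operators
and related topics}, Springer, 1967.

\bibitem{QW} Y.~Qu and P.~Wang, \emph{Almost sure lower bound for the Hausdorff
dimension of the spectrum of critical AMO}, arXiv:2611.33930.

\bibitem{Si} B.~Simon, \emph{The Christoffel--Darboux kernel}, Proc. Sympos. Pure
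Math. \textbf{79}, Amer. Math. Soc., 2008, 295--335; arXiv:0806.1528.

\end{thebibliography}
\end{document}
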